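\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[totalwidth=470pt,totalheight=670pt]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mto}{\stackrel{M}{\rightarrow}}
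\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{MCMC Optimal Scaling without regularity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper describes the diffusive scaling limits of the stationary Metropolis-Hastings random walk sampler for product targets with an arbitrary marginal density, and with arbitrary step sizes tending to zero. Every limit point consists of infinitely many independent Langevin diffusions, run with a common clock which is independent of them. Apart from a degenerate case, the Dirichlet forms of the samplers converge in the sense of Mosco exactly when this clock is deterministic. We deduce that finite Fisher information alone is necessary and sufficient for the classical diffusion limit. We also obtain diffusion limits, under anomalous scaling, for rough, discontinuous and unbounded densities. The clock cannot be removed in general: it is random for an explicit positive real-analytic density.
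\end{abstract}

\noindent
\emph{Mathematics Subject Classification:} 60F17; 60J22, 60J46, 65C05.\\
\emph{Key words and phrases:}
\textsc{Dirichlet form; Fisher information; Hellinger distance; Metropolis-Hastings Random Walk (MHRW) Sampler; Mosco convergence; optimal scaling; random time change; weak convergence.}

\section{Introduction}\label{sec:intro}

Among Markov chain Monte Carlo (MCMC) algorithms, the Metropolis-Hastings Random Walk (MHRW) asks very little of its target. It adds a centred Gaussian increment to the current state, and accepts the result with probability equal to the ratio of the new target density to the old, capped at one. No derivatives are involved, and the algorithm makes sense for every density. The existing theory of its behaviour in high dimensions, on the other hand, depends on smoothness assumptions. Our purpose is to find out what remains of that theory when they are all dropped.

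\subsection{Optimal Scaling and regularity of the target}

\citet{RGG} considered the product of $n$ copies of a density $f$ on $\Reals$, with proposal variance $\tau^2/n$ in each component. They showed that one component of the stationary chain, speeded up by a factor $n$, converges to a Langevin diffusion. The speed of the limit is greatest when about $0.234$ of the proposals are accepted. This speed involves $f$ only through its Fisher information $\I$, but the proof uses two derivatives of $f$, a Lipschitz condition on $f'/f$, and high moments of $f'/f$ and $f''/f$.

Two papers have substantially weakened these hypotheses. \citet{DLMR} assume that $\log f$ is differentiable in $L^p$ mean for some $p>4$, with a power bound on the remainder. They also require the score to be locally bounded and almost everywhere continuous with a finite sixth moment, and the limiting equation to have a unique weak solution. Their results cover Gamma and Beta densities with shape parameters greater than $6$. \citet{ZBK}, whose work is our starting point, introduced Dirichlet forms to the subject and treated all components at once. For positive $f$ with $\I<\infty$ they proved Mosco convergence under a H\"older and growth condition on $f'/f$, and weak convergence when $f'/f$ is Lipschitz. They expressed the belief that the H\"older and growth condition is not necessary. Later work has widened the class of targets or of algorithms, while retaining smoothness \citep{Negrea,YRR,Ning,DSZ}.

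Less is known when $\I=\infty$. The probability of acceptance from the current state can then remain random in the limit. \citet{NRY} overcame this by a homogenization argument, for positive twice differentiable densities restricted to an interval. They obtained a reflected diffusion on the time scale $n^2$. (Their proof is for uniform proposals; they indicate that it extends to Gaussian ones.) \citet{VK} constructed rough targets from fractional Brownian motion and found their anomalous scaling and limiting acceptance rates. They did not establish diffusion limits, and they asked which analytical features of $f$ lead to anomalous scaling.

\subsection{Contribution of this paper}

The strongest statement one might hope for is that the Langevin limit holds for every density $f$ and all step sizes $\sigma_n\to0$, on the time scale $\sigma_n^{-2}$, with speed equal to the limiting acceptance rate. We show that this is false, and that it becomes true once the speed is allowed to be random.
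\begin{enumerate}
\item With no assumption on $f$, every limit point is an infinite system of independent Langevin diffusions, time-changed by an independent clock which counts accepted proposals (Theorem \ref{thm:main}). Mosco convergence corresponds to a law of large numbers for this clock (Theorem \ref{thm:criterion}).
\item The law of large numbers holds for a large class of densities (Theorem \ref{thm:tame}). The class contains every density with $\I<\infty$, the rough targets of \citet{VK}, and the Gamma and Beta densities for all values of their parameters.
\item In particular both theorems of \citet{ZBK} hold under the single assumption $\I<\infty$, and this assumption is necessary for a non-trivial limit under the classical scaling (Corollary \ref{cor:classical}).
\item The law of large numbers fails for $f(x)\propto(2+\sin x^2)/(1+x^2)$ (Theorem \ref{thm:random}).
\end{enumerate}

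Several of our tools are borrowed. The infinite-dimensional formulation and the use of duality to prove the first Mosco condition follow \citet{ZBK}. Square roots of densities are the basis of the theory of \citet{LeCam}, and were used for Optimal Scaling by \citet{DLMR}; the antisymmetry of the log acceptance ratio is exploited by \citet{VK}. We also use the variance bound of \citet{KV} and the forward-backward martingale decomposition of \citet{LZ}. Three further steps allow us to dispense with regularity. We split the Metropolis form into a factorized part and a negligible non-negative remainder. We use exchangeability to condition on the whole path of the clock. Finally, we average the clock by comparison with a chain whose components are independent.

\subsection{Organization of the paper}

Section \ref{sec:overview} fixes notation and states the results. Section \ref{sec:forms} contains the estimates for Dirichlet forms, and Section \ref{sec:weak} turns them into weak convergence. Section \ref{sec:clock} studies the clock, and Section \ref{sec:discussion} lists some remaining questions. The limiting form and process are constructed in Appendix \ref{app}.

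\section{Overview and main results}\label{sec:overview}

Throughout, $\pi(\mathrm{d}x)=f(x)\dd x$ is a probability measure on $\Reals$, where $f\ge0$ is any Borel density, and $\sigma_n>0$ is any sequence tending to $0$. We often write $\sigma$ for $\sigma_n$. All results apply equally along subsequences of dimensions. The Fisher information is
\[
\I=4\int\big|(\sqrt f)'\big|^2\dd x\quad\text{if }\sqrt f\in H^1(\Reals),\qquad \I=\infty\quad\text{otherwise}.
\]
For positive $C^1$ densities this is the usual $\int(f'/f)^2f\dd x$. The $\mathcal N(0,\sigma^2)$ density is $p_\sigma$, and $F$ is the standard normal distribution function. Densities are evaluated on vectors as products, so $f(x_{1:n})=f(x_1)\cdots f(x_n)$. For a function $h$ we put $\Delta h(x,x')=h(x')-h(x)$. In one-dimensional calculations $X\sim\pi$ and $W\sim\mathcal N(0,1)$ are independent, and
\[
X'=X+\sigma W,\qquad \rho=f(X')/f(X).
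\]

\subsection{Metropolis-Hastings Random Walk Sampler}

Give $\Reals^\infty$ the product topology, and set $\mu=\pi^{\otimes\infty}$ and $\Hil=L^2(\mu)$. The chain $\{\X^{(n)}(k):k=0,1,\ldots\}$ starts from $\mu$. From state $x$ it proposes $x'$ by adding independent $\mathcal N(0,\sigma_n^2)$ variables to the first $n$ components, and accepts with probability $1\wedge(f(x'_{1:n})/f(x_{1:n}))$. The other components never move. The chain is reversible with respect to $\mu$; let $P_n$ be its transition operator. Let $\alpha_n(x)$ be the probability that a proposal made from $x$ is accepted, and let $a_n=\mu(\alpha_n)$ be the acceptance rate. The rescaled chain and its \emph{clock} are
\[
\Y^{(n)}(t)=\X^{(n)}(\lfloor t/\sigma_n^2\rfloor),\qquad
A^{(n)}(t)=\int_0^t\alpha_n(\Y^{(n)}(s))\dd s .
\]
Up to $O(\sigma_n^2)$ and a martingale of variance at most $\sigma_n^2t$, the clock is $\sigma_n^2$ times the number of proposals accepted so far. Weak convergence of processes, written $\Rightarrow$, refers to the Skorokhod topology on $[0,\infty)$.

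\subsection{Dirichlet forms}

The rescaled generator and Dirichlet form of the sampler are
\[
L_n=\sigma_n^{-2}(P_n-1),\qquad
\Phi_n(h)=-\langle h,L_nh\rangle=\frac1{2\sigma_n^2}\E\Big[\big(h(\X^{(n)}(1))-h(\X^{(n)}(0))\big)^2\Big].
\]
To describe the limit, let $\cR$ be the open set of points having a neighbourhood on which $1/f$ is Lebesgue integrable. Define a form on $L^2(\pi)$ by
\[
\cE(g)=\frac12\int(Dg)^2\dd\pi,\qquad Dg=g'\one_\cR .
\]
Its domain consists of those $g\in L^2(\pi)$ which are locally absolutely continuous on $\cR$ and have $Dg\in L^2(\pi)$. This is a Dirichlet form; we write $\cL$ for its generator. By the \emph{Langevin diffusion} of $f$ we mean the stationary continuous Markov process with semigroup $e^{t\cL}$. Let $\Z=(Z_1,Z_2,\ldots)$ consist of independent copies of it, and let $T_t$, $L$ and $\Phi$ be the semigroup, generator and Dirichlet form of $\Z$ on $\Hil$. Appendix \ref{app} justifies these definitions, and shows that $\Phi$ is the closure of
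\begin{equation}\label{eq:Phi}
\Phi(h)=\frac12\sum_{i}\int\one_\cR(x_i)\,(\partial_ih(x))^2\,\mu(\mathrm{d}x),
\end{equation}
defined on the span of the functions $h(x)=h(x_{1:N})$ in $C_c^\infty(\Reals^N)$, $N\ge1$.

If $\I<\infty$ then $f$ has a continuous version, so $\pi(\cR)=1$ and the indicator in \eqref{eq:Phi} can be omitted. Integration by parts then gives $\cL g=\frac12g''+\frac{f'}{2f}g'$ for $g\in C_c^\infty(\Reals)$. In this notation the main results of \citet{ZBK} read as follows. We put
\[
c(\tau)=2F(-\tau\sqrt\I/2).
\]

\begin{thm}[\citealp{ZBK}]\label{thm:ZBK}
Let $\sigma_n=\tau/\sqrt n$. Suppose that $f=e^\phi$ with $\phi$ differentiable, that $\I<\infty$, and that $|\phi'(x+v)-\phi'(x)|\le k\max\{|v|^\gamma,|v|^\alpha\}$ for all $x,v$, where $0<\gamma<1<\alpha$. Then $\tau^2\Phi_n$ converges to $\tau^2c(\tau)\Phi$ in the sense of Mosco. If $\phi'$ is Lipschitz, then the associated processes converge weakly.
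\end{thm}

\subsection{Mosco convergence of forms}

Forms are given the value $\infty$ outside their domains.

\begin{defn}[\citealp{Mosco}]
Forms $\Psi_n$ on a Hilbert space converge to $\Psi$ in the sense of Mosco, written $\Psi_n\Mto\Psi$, if
\begin{itemize}
\item[(M1)] $\liminf\Psi_n(h_n)\ge\Psi(h)$ whenever $h_n\to h$ weakly;
\item[(M2)] every $h$ is the strong limit of a sequence with $\limsup\Psi_n(h_n)\le\Psi(h)$.
\end{itemize}
\end{defn}

\begin{thm}[{\citealp[Theorem 2.4.1 and Corollary 2.6.1]{Mosco}}]\label{thm:mosco}
For closed, densely defined, non-negative symmetric forms, Mosco convergence is equivalent to strong convergence of the resolvents, and to strong convergence of the semigroups at each time.
\end{thm}

\subsection{Hellinger distance and tame densities}

The appropriate step size is determined by the averaged squared Hellinger distance
\[
\eta(\sigma)=\frac12\iint\big(\sqrt{f(x')}-\sqrt{f(x)}\big)^2p_\sigma(x'-x)\dd x\dd x'=1-\E\sqrt\rho .
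\]

\begin{lem}\label{lem:eta}
The function $\eta$ is continuous and increasing, with $\eta(0+)=0$ and $0<\eta<1$. As $\sigma\downarrow0$, the ratio $\eta(\sigma)/\sigma^2$ increases to $\I/8\in(0,\infty]$. Moreover
\begin{equation}\label{eq:acc-bounds}
\tfrac12(1-\eta(\sigma_n))^{2n}\le a_n\le(1-\eta(\sigma_n))^n .
\end{equation}
\end{lem}

\begin{proof}
By Plancherel's theorem $\eta(\sigma)=\int(1-e^{-\sigma^2\xi^2/2})m(\xi)\dd\xi$. Here $m$ is the squared modulus of the unitary Fourier transform of $\sqrt f$, a probability density with second moment $\I/4$. This gives the assertions about $\eta$. For \eqref{eq:acc-bounds}, put $u=f(x_{1:n})$ and $v=f(x'_{1:n})$, and integrate against $p_\sigma(x'_{1:n}-x_{1:n})\dd x_{1:n}\dd x'_{1:n}$. The integrals of $u\wedge v$ and $\sqrt{uv}$ are $a_n$ and $(1-\eta)^n$, and that of $u\vee v$ is at most $2$. Now use $u\wedge v\le\sqrt{uv}=\sqrt{u\wedge v}\sqrt{u\vee v}$ and the Cauchy-Schwarz inequality.
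\end{proof}

Thus, for every $f$, a choice of $\sigma_n$ with $n\eta(\sigma_n)$ bounded away from $0$ and $\infty$ keeps $a_n$ away from $0$ and $1$. The next definition is used only to show that the clock is deterministic. It asks that large relative changes of $f$ over a single step should matter only near finitely many points.

\begin{defn}\label{def:tame}
The density $f$ is \emph{tame} if there is a finite, possibly empty, set $\Sigma\subset\Reals$ with the following properties.
\begin{itemize}
\item[(T1)] For each $z\in\Sigma$ there are $\beta>-1$ and $c,C,\delta_0>0$ such that $f(x)\le C|x-z|^\beta$ for $0<|x-z|<\delta_0$, and $f(x)\ge c|x-z|^\beta$ on at least one of $(z-\delta_0,z)$ and $(z,z+\delta_0)$.
\item[(T2)] For every $\eps>0$, with the convention $\dist(x,\emptyset)=\infty$,
\[
\lim_{M\to\infty}\limsup_{\sigma\downarrow0}\frac{\Prob\big[\,|\sqrt\rho-1|>\eps,\ \dist(X,\Sigma)>M\sigma\,\big]}{\eta(\sigma)}=0 .
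\]
\end{itemize}
\end{defn}

\begin{prop}\label{prop:examples}
Each of the following conditions implies that $f$ is tame, with $\Sigma=\emptyset$ in the first two cases.
\begin{itemize}
\item[(i)] $\I<\infty$.
\item[(ii)] All moments of $\pi$ are finite, and $f=e^\phi$ where, for some $C,m,\gamma>0$, we have $|\phi(x+v)-\phi(x)|\le C(1+|x|)^m|v|^\gamma$ whenever $|v|\le1$.
\item[(iii)] Finitely many points divide $\Reals$ into open intervals, on each of which $f$ is either zero, or positive and continuous. On an interval of the second kind, $f(x)\sim c|x-z|^\beta$ at each finite endpoint $z$, where $c>0$ and $\beta>-1$ may depend on the interval and the endpoint. Outside some bounded interval, $\sqrt f$ belongs to $H^1$.
\end{itemize}
\end{prop}

The proof is in Section \ref{sec:examples}.

\subsection{Results of the paper}

\begin{thm}\label{thm:main}
Let $f$ be any probability density and let $\sigma_n\to0$. Then the sequence $(\Y^{(n)},A^{(n)})$ is tight, and every limit point has the law of
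\[
\big(\Z(A(t)),\,A(t)\big)_{t\ge0},
\]
where $A$ is independent of $\Z$. The process $A$ is non-decreasing and $1$-Lipschitz, starts from $0$ and has stationary increments. Along the subsequence concerned, $a_n$ has a limit $a$, and $\E A(t)=at$.
\end{thm}

In the next statement, $a\Phi$ for $a=0$ means the form which vanishes on all of $\Hil$.

\begin{thm}\label{thm:criterion}
Let $f$ be any probability density, and suppose that $\sigma_n\to0$ and $a_n\to a$. Each of the following statements implies the next.
\begin{itemize}
\item[(a)] $A^{(n)}(t)\to at$ in probability, for every $t$.
\item[(b)] $\Y^{(n)}\Rightarrow\Z(a\,\cdot)$.
\item[(c)] $\Phi_n\Mto a\Phi$.
\item[(d)] $\Phi_n$ converges in the sense of Mosco to some closed form.
\end{itemize}
All four are equivalent if $\cR\ne\emptyset$, that is, unless $\Z$ is constant in time.
\end{thm}

These two theorems are proved in Section \ref{sec:weak}, and the next in Section \ref{sec:tame-proof}.

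\begin{thm}\label{thm:tame}
Let $f$ be tame and let $\sigma_n\to0$. Then $A^{(n)}(t)-a_nt\to0$ in probability for every $t$. Hence, if $a_n\to a$, then $\Phi_n\Mto a\Phi$ and $\Y^{(n)}\Rightarrow\Z(a\,\cdot)$. If $\Sigma=\emptyset$, then also
\begin{equation}\label{eq:acc-formula}
a_n=2F\big(-\sqrt{2n\eta(\sigma_n)}\big)+o(1).
\end{equation}
\end{thm}

For the classical scaling we obtain the sharp form of Theorem \ref{thm:ZBK}.

\begin{cor}\label{cor:classical}
Let $f$ be any probability density and let $\sigma_n=\tau/\sqrt n$, with $\tau>0$. Put $c(\tau)=0$ if $\I=\infty$. Then $a_n\to c(\tau)$,
\[
\tau^2\Phi_n\Mto\tau^2c(\tau)\Phi,\qquad\text{and}\qquad
\big(\X^{(n)}(\lfloor nt\rfloor)\big)_{t\ge0}\Rightarrow\big(\Z(\tau^2c(\tau)t)\big)_{t\ge0}.
\]
The limit is non-constant in time if and only if $\I<\infty$. In that case its speed is greatest when the limiting acceptance rate is $0.234$, to three decimal places.
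\end{cor}

\begin{proof}
Lemma \ref{lem:eta} gives $n\eta(\sigma_n)\to\tau^2\I/8$. If $\I<\infty$, then $\cR\neq\emptyset$ and we apply Proposition \ref{prop:examples}(i) and Theorem \ref{thm:tame}. The maximization of $\tau^2c(\tau)$ is that of \citet{RGG}. If $\I=\infty$, then $a_n\to0$ by \eqref{eq:acc-bounds}. So $\E A^{(n)}(t)\to0$, and Theorem \ref{thm:criterion} applies with $a=0$.
\end{proof}

\begin{rem}
The targets of \citet{VK} are $f(x)\propto\exp(B_x-x^2/2)$, where $B$ is a two-sided fractional Brownian motion with Hurst index $H\in(0,1)$. For $\gamma<H$, the $\gamma$-H\"older constants of $B$ on the intervals $[j,j+2]$ are identically distributed and integrable. By the Borel-Cantelli lemma they are $O(1+j^2)$ almost surely. Also $B_x=o(|x|)$ at infinity, so Proposition \ref{prop:examples}(ii) applies. For $\sigma_n^2=\tau^2n^{-1/H}$, \citeauthor{VK} prove that $a_n$ converges almost surely to an explicit $a\in(0,1)$. Theorem \ref{thm:tame} therefore gives $\X^{(n)}(\lfloor n^{1/H}\,\cdot\rfloor)\Rightarrow\Z(\tau^2a\,\cdot)$ for almost every $B$.

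Proposition \ref{prop:examples}(iii) covers all Gamma, Beta, Weibull and Pareto densities. It also covers the targets of \citet{NRY} on $[0,1]$, with continuity in place of two derivatives.
\end{rem}

Finally, the random clock in Theorem \ref{thm:main} does occur. This is proved in Section \ref{sec:random}.

\begin{thm}\label{thm:random}
Let $f(x)\propto(2+\sin x^2)/(1+x^2)$ and $\sigma_n=1/n$. Then $\liminf a_n>0$ and $\liminf\Var A^{(n)}(1)>0$. No subsequence of $\Phi_n$ has a Mosco limit, and no subsequence of $\Y^{(n)}$ converges weakly to $\Z(c\,\cdot)$ for a constant $c$.
\end{thm}

\section{Convergence of forms for Metropolis-Hastings Random Walks}\label{sec:forms}

\subsection{Mosco convergence in one dimension}\label{sec:oned}

The one-dimensional sampler with step size $\sigma$ has the form
\[
\cE_\sigma(g)=\frac1{2\sigma^2}\int(\Delta g)^2\dd j_\sigma,\qquad
j_\sigma(\mathrm{d}x,\mathrm{d}x')=(f(x)\wedge f(x'))\,p_\sigma(x'-x)\dd x\dd x',
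\]
with bounded generator $\cL_\sigma$. Write $|\nu|$ for the total mass of a measure $\nu$. Translation is continuous in $L^1(\Reals)$, so $|j_\sigma|=\E[1\wedge\rho]\to1$ as $\sigma\to0$. In this subsection norms and inner products are those of $L^2(\pi)$.

\begin{lem}\label{lem:oned}
For every density $f$, we have $\cE_\sigma\Mto\cE$ as $\sigma\to0$.
\end{lem}

\begin{proof}
Since $1\wedge\rho\to1$ in probability, dominated convergence gives
\begin{equation}\label{eq:smooth}
\cE_\sigma(\varphi)=\frac12\E\Big[\Big(\frac{\varphi(X+\sigma W)-\varphi(X)}\sigma\Big)^2(1\wedge\rho)\Big]\to\frac12\|\varphi'\|^2,\qquad\varphi\in C_c^\infty(\Reals).
\end{equation}
If $\cE(g)<\infty$, then Lemma \ref{lem:density} provides $\varphi_k\in C_c^\infty(\Reals)$ with $\varphi_k\to g$ and $\varphi_k'\to Dg$ in $L^2(\pi)$. A diagonal choice gives (M2).

For (M1), suppose that $g_\sigma\to g$ weakly and $\cE_\sigma(g_\sigma)\to c<\infty$ along a sequence. Fix $\xi\in C_c^\infty(\cR)$ and $M>0$, and put $\widetilde W=W\one_{\{|W|\le M\}}$ and $v_M=\E\widetilde W^2$. For small $\sigma$,
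\begin{equation}\label{eq:duality}
\E\Big[\widetilde W\int\xi(x)\frac{g_\sigma(x+\sigma W)-g_\sigma(x)}\sigma\dd x\Big]
=\int g_\sigma(x)\,\E\Big[\widetilde W\,\frac{\xi(x-\sigma W)-\xi(x)}\sigma\Big]\dd x .
\end{equation}
The expectation on the right converges uniformly to $-v_M\xi'(x)$, and is supported in a fixed compact subset of $\cR$. After division by $f$ it therefore converges in $L^2(\pi)$. Hence \eqref{eq:duality} tends to $-v_M\int g\xi'\dd x$. By the Cauchy-Schwarz inequality, the square of the left side is at most
\[
2\cE_\sigma(g_\sigma)\,\E\Big[\widetilde W^2\int\xi(x)^2\Big(\frac1{f(x)}\vee\frac1{f(x+\sigma W)}\Big)\dd x\Big].
\]
This tends to $2cv_M\int\xi^2/f\dd x$, because $1/f\in L^1_{\rm loc}(\cR)$. Letting $M\to\infty$ gives $(\int g\xi'\dd x)^2\le2c\int\xi^2/f\dd x$. By the Riesz representation theorem, the distributional derivative of $g$ on $\cR$ is a function with $\int_\cR(g')^2f\dd x\le2c$. Thus $\cE(g)\le c$.
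\end{proof}

Smooth functions need not belong to the domain of $\cL$. We use instead the test functions
\[
g\in\cD=(1-\cL)^{-1}L^\infty(\pi),\qquad\text{approximated by}\qquad g_\sigma=(1-\cL_\sigma)^{-1}(1-\cL)g .
\]
The resolvents are Markov operators, so $g_\sigma$ and $\cL_\sigma g_\sigma$ are bounded uniformly in $\sigma$. By Lemma \ref{lem:oned} and Theorem \ref{thm:mosco},
\begin{equation}\label{eq:graph}
g_\sigma\to g\quad\text{and}\quad\cL_\sigma g_\sigma\to\cL g\quad\text{in }L^2(\pi).
\end{equation}
The constant $1$ belongs to $\cD$ and is its own approximation. The next lemma says that the energy of $g_\sigma$ does not concentrate.

\begin{lem}\label{lem:ui}
Let $g\in\cD$, and let $\nu_\sigma$ be measures with $0\le\nu_\sigma\le j_\sigma$ and $|\nu_\sigma|\to0$. Then $\sigma^{-2}\int(\Delta g_\sigma)^2\dd\nu_\sigma\to0$.
\end{lem}

\begin{proof}
For $\varphi\in C_c^\infty(\Reals)$, the Cauchy-Schwarz inequality and $\E W^4=3$ give
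\[
\sigma^{-2}\int(\Delta g_\sigma)^2\dd\nu_\sigma\le4\cE_\sigma(g_\sigma-\varphi)+2\|\varphi'\|_\infty^2(3|\nu_\sigma|)^{1/2}.
\]
By \eqref{eq:smooth} and \eqref{eq:graph},
\[
\cE_\sigma(g_\sigma-\varphi)=-\langle\cL_\sigma g_\sigma,g_\sigma-2\varphi\rangle+\cE_\sigma(\varphi)\to\tfrac12\|Dg-\varphi'\|^2 .
\]
Lemma \ref{lem:density} allows us to make this limit arbitrarily small.
\end{proof}

\subsection{Separating finitely many components from the rest}

A \emph{product test function} is a function $G(x)=\prod_{i\le N}g_i(x_i)$ with all $g_i\in\cD$. It satisfies $LG=\sum_i(\cL g_i)(x_i)\prod_{k\ne i}g_k(x_k)$. We put $G_n(x)=\prod_{i\le N}g_{i,\sigma_n}(x_i)$, and write $\Gamma_n(u,v)=L_n(uv)-uL_nv-vL_nu$. Here and in Section \ref{sec:weak}, unmarked norms and inner products are those of $\Hil$.

\begin{lem}\label{lem:key}
Let $G$ be a product test function. Then $G_n\to G$ in $\Hil$, the sequence $\Phi_n(G_n)$ is bounded, and there are $r_n\in\Hil$ and $\eps_n\to0$ such that
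\begin{equation}\label{eq:key}
\|L_nG_n-\alpha_nLG-r_n\|\to0,\qquad|\langle r_n,v\rangle|\le\eps_n\Phi_n(v)^{1/2}\quad\text{for all }v\in\Hil .
\end{equation}
Moreover $\sigma_n\|L_nG_n\|\to0$. If $G'$ is a product test function depending on a disjoint set of components, then $\Gamma_n(G_n,G'_n)\to0$ in $L^1(\mu)$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:graph}. Take $n>N$; components beyond the $n$th play no part and are suppressed. Define symmetric measures on pairs $(x,x')$ by
\begin{align*}
J_{k:n}&=\big(f(x_{k:n})\wedge f(x'_{k:n})\big)\,p_\sigma(x'_{k:n}-x_{k:n})\dd x_{k:n}\dd x'_{k:n},\\
J&=J_{1:n},\qquad\widetilde J=j_\sigma^{\otimes N}\otimes J_{(N+1):n},\qquad\widehat J=J-\widetilde J .
\end{align*}
A product of minima is at most the minimum of the products, so $\widehat J\ge0$. The integral of a minimum is at most the minimum of the integrals. So the marginal of $J$ on each pair $(x_i,x_i')$ is at most $j_\sigma$, and $|J|\le|J_{(N+1):n}|\le1$. Consequently
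\begin{equation}\label{eq:mass}
|\widehat J|\le1-|j_\sigma|^N\to0 .
\end{equation}
We have $\langle L_nu,v\rangle=-(2\sigma^2)^{-1}\int\Delta u\,\Delta v\dd J$. Replacing $J$ by $\widetilde J$ and by $\widehat J$ gives a decomposition $L_n=\widetilde L_n+\widehat L_n$, and correspondingly $\Gamma_n=\widetilde\Gamma_n+\widehat\Gamma_n$.

The factors of $G_n$ are uniformly bounded, so $(\Delta G_n)^2\le C\sum_{i\le N}(\Delta g_{i,\sigma})^2(x_i,x'_i)$. Hence $\Phi_n(G_n)\le C\sum_i\cE_\sigma(g_{i,\sigma})$, which is bounded. Applying Lemma \ref{lem:ui} to the marginals of $\widehat J$ gives
\begin{equation}\label{eq:epsn}
\eps_n^2:=\frac1{2\sigma^2}\int(\Delta G_n)^2\dd\widehat J\to0 .
\end{equation}
Put $r_n=\widehat L_nG_n$. The inequality in \eqref{eq:key} follows from the Cauchy-Schwarz inequality and $0\le\widehat J\le J$.

The factorized part can be computed. Let $\cK g(x)=\E[(1\wedge\rho)g(X')\mid X=x]$ and $\kappa=\cK1$. Then $\cK g-\kappa g=\sigma^2\cL_\sigma g$, while $0\le\kappa\le1$ and $\pi(\kappa)\to1$. Let $\widetilde\alpha_n(x)$ be the acceptance probability of the sampler which uses only components $N+1,\ldots,n$. By telescoping,
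\begin{align*}
\widetilde L_nG_n(x)
&=\frac{\widetilde\alpha_n(x)}{\sigma^2}\Big(\prod_{i\le N}(\cK g_{i,\sigma})(x_i)-\prod_{i\le N}(\kappa g_{i,\sigma})(x_i)\Big)\\
&=\widetilde\alpha_n(x)\sum_{i\le N}(\cL_\sigma g_{i,\sigma})(x_i)\prod_{k<i}(\cK g_{k,\sigma})(x_k)\prod_{i<k\le N}(\kappa g_{k,\sigma})(x_k).
\end{align*}
By \eqref{eq:graph} the last sum converges in $\Hil$ to the bounded function $LG$. The first marginals of $J$ and $\widetilde J$ have $\mu$-densities $\alpha_n$ and $\widetilde\alpha_n\prod_{i\le N}\kappa(x_i)$. So \eqref{eq:mass} gives $\alpha_n-\widetilde\alpha_n\to0$ in $L^1(\mu)$, and hence in $\Hil$. Therefore
\begin{equation}\label{eq:tilde}
\|\widetilde L_nG_n-\alpha_nLG\|\to0,
\end{equation}
which completes the proof of \eqref{eq:key}. Taking $v=r_n$ in \eqref{eq:key}, and using $\Phi_n(v)\le2\sigma^{-2}\|v\|^2$, gives $\sigma\|r_n\|\le\sqrt2\,\eps_n$. Thus $\sigma\|L_nG_n\|\to0$.

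For the last assertion choose $N$ to cover both $G$ and $G'$, inserting factors equal to $1$. Then $GG'$ is a product test function, $(GG')_n=G_nG_n'$, and $L(GG')=G\,LG'+G'LG$. Applying \eqref{eq:tilde} to $G$, $G'$ and $GG'$ shows that $\widetilde\Gamma_n(G_n,G'_n)\to0$ in $\Hil$. The $L^1$ norm of $\widehat\Gamma_n(G_n,G'_n)$ is at most $\sigma^{-2}\int|\Delta G_n\,\Delta G'_n|\dd\widehat J$, which tends to $0$ by \eqref{eq:epsn} for $G$ and $G'$.
\end{proof}

\section{Weak convergence}\label{sec:weak}

\subsection{Tightness}

Reversibility gives a moment bound which does not involve $f$. It replaces the capacity estimate for which \citet{ZBK} needed a Lipschitz condition.

\begin{lem}\label{lem:moment}
There is an absolute constant $C$ such that, for every density, dimension and step size, and for all $i$ and $k$,
\[
\E\big|X_i^{(n)}(k)-X_i^{(n)}(0)\big|^4\le C\sigma^4k^2 .
\]
\end{lem}

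\begin{proof}
We use the decomposition of \citet{LZ}. Put $\zeta_m=X^{(n)}_i(m+1)-X^{(n)}_i(m)$ and $d_m=\E[\zeta_m\mid\X^{(n)}(m)]$, so that $\E\zeta_m^4\le3\sigma^4$ and $|d_m|\le\sigma$. The variables $\zeta_m-d_m$ are martingale differences. By reversibility, the variables $-\zeta_m-d_{m+1}$ are martingale differences for the chain run backwards from time $k$. Since
\[
2\sum_{m<k}\zeta_m=\sum_{m<k}(\zeta_m-d_m)-\sum_{m<k}(-\zeta_m-d_{m+1})+d_0-d_k,
\]
the bound follows from Burkholder's inequality.
\end{proof}

By Kolmogorov's criterion, the linear interpolations of each component of $\Y^{(n)}$ are tight in $C[0,\infty)$. The largest jump of that component on a bounded time interval tends to $0$ in probability. Since $\Reals^\infty$ has the product topology, $\Y^{(n)}$ is tight and its limit points are continuous. The clocks are tight because they start from $0$ and are $1$-Lipschitz.

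\subsection{Conditioning on the clock}

Pass to a subsequence along which $(\Y^{(n)},A^{(n)})\Rightarrow(\Y,A)$. By an \emph{observation before time $s$} we mean a bounded continuous function $\psi$ of finitely many components of a path at finitely many times in $[0,s]$.

\begin{lem}\label{lem:conditional}
For each $t$, the variable $\Y(t)$ has law $\mu$ and is independent of $A$. If $s\le t$, if $\psi$ is an observation before time $s$, and if $G$ is a product test function, then
\begin{equation}\label{eq:conditional}
\E\Big[\psi(\Y)\Big(G(\Y(t))-G(\Y(s))-\int_s^tLG(\Y(r))\dd A(r)\Big)\Bigm|A\Big]=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $B$ be a continuous function of the clock with $|B|\le1$. Suppose that $\xi_1$ is a square-integrable function of the paths of the first $N$ components of $\X^{(n)}$. Let $\xi_l$ be the same function of components $(l-1)N+1,\ldots,lN$. Permuting the first $n$ components preserves the law of the chain and leaves $A^{(n)}$ unchanged. So for $n\ge mN$ and $m\ge2$,
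\begin{equation}\label{eq:exchange}
\big|\E[\xi_1B(A^{(n)})]\big|^2=\Big|\E\Big[\frac1m\sum_{l\le m}\xi_l\,B(A^{(n)})\Big]\Big|^2\le\frac{\E\xi_1^2}m+|\E[\xi_1\xi_2]| .
\end{equation}

First take $\xi_1=h(\Y^{(n)}(t))-\mu(h)$, where $h$ is a bounded continuous function of the first $N$ components. Then $\E[\xi_1\xi_2]=0$. Letting $n\to\infty$ and then $m\to\infty$ proves the first assertion.

Next choose $N$ so that $G$ and $\psi$ involve only the first $N$ components. Consider the martingale
\[
M_n(t)=G_n(\Y^{(n)}(t))-G_n(\Y^{(n)}(0))-\sigma^2\sum_{k<\lfloor t/\sigma^2\rfloor}L_nG_n(\X^{(n)}(k)),
\]
and take $\xi_1=\psi(\Y^{(n)})(M_n(t)-M_n(s))$. Let $G'$ and $M'_n$ be the corresponding objects for the second block of components. One step of $M_n$ has variance at most $2\sigma^2\Phi_n(G_n)$. The conditional covariance of simultaneous steps of $M_n$ and $M_n'$ is $\sigma^2\Gamma_n(G_n,G_n')-\sigma^4(L_nG_n)(L_nG'_n)$, evaluated at the current state. There are $O(\sigma^{-2})$ steps, so Lemma \ref{lem:key} shows that $\E\xi_1^2$ is bounded and that
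\[
|\E[\xi_1\xi_2]|\le C\big(\|\Gamma_n(G_n,G'_n)\|_{L^1(\mu)}+\sigma^2\|L_nG_n\|\,\|L_nG'_n\|\big)\to0 .
\]
By \eqref{eq:exchange},
\begin{equation}\label{eq:prelimit}
\E\big[B(A^{(n)})\,\psi(\Y^{(n)})\,(M_n(t)-M_n(s))\big]\to0 .
\end{equation}

We remove $r_n$ by the argument of \citet{KV}. Let $\nu_n$ be the spectral measure of $r_n$ for $P_n$. The inequality in \eqref{eq:key} implies $\int(1-\lambda)^{-1}\nu_n(\mathrm{d}\lambda)\le\eps_n^2/\sigma^2$. Summing geometric series gives $\sum_{k,l<K}\lambda^{|k-l|}\le4K/(1-\lambda)$ for $-1\le\lambda<1$. Hence
\[
\E\Big(\sigma^2\sum_{k<K}r_n(\X^{(n)}(k))\Big)^2\le4K\sigma^2\eps_n^2 .
\]
Together with Lemma \ref{lem:key} and stationarity, this shows that for each $t$
\[
M_n(t)-\Big(G(\Y^{(n)}(t))-G(\Y^{(n)}(0))-\int_0^tLG(\Y^{(n)}(r))\dd A^{(n)}(r)\Big)\to0\quad\text{in }L^2 .
\]
Substitute this in \eqref{eq:prelimit}. If $G$ and $LG$ are replaced by bounded continuous functions, then the expectation passes to the limit by the continuous mapping theorem. All time marginals of $\Y^{(n)}$ and $\Y$ equal $\mu$, and all clocks are $1$-Lipschitz. So the error made by this replacement is at most a constant times the $L^1(\mu)$ error of approximation, uniformly in $n$ and in the limit. Bounded continuous functions are dense in $L^1(\mu)$, and $B$ was arbitrary, so \eqref{eq:conditional} follows.
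\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The stated properties of $A$ are inherited from $A^{(n)}$, using stationarity of the chain and $\E A^{(n)}(t)=a_nt$. It remains to identify the conditional law of $\Y$ given $A$. Let $\E^A$ denote expectation under a regular version of it. By Lemma \ref{lem:conditional}, for almost every $A$ the conditional law of $\Y(t)$ is $\mu$ for all rational $t$. By path continuity this holds for all $t$.

Fix $s$ and an observation $\psi$ before time $s$. Define $u_t\in\Hil$, depending on $A$, by
\[
\langle u_t,h\rangle=\E^A[\psi(\Y)h(\Y(t))],\qquad h\in\Hil .
\]
Then $\|u_t\|\le\|\psi\|_\infty$. Testing against bounded continuous $h$ shows that $t\mapsto u_t$ is weakly continuous. By Lemma \ref{lem:product} and separability of the graph of $L$, countably many product test functions span a core for $L$. Apply \eqref{eq:conditional} to these functions and to rational $t\ge s$, and then use density and continuity. For almost every $A$ we obtain
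\[
\langle u_t,h\rangle=\langle u_s,h\rangle+\int_s^t\langle u_r,Lh\rangle\dd A(r)\qquad\text{for all }t\ge s\text{ and all }h\text{ in the domain of }L .
\]
Suppose that $h$ lies in the spectral subspace of $-L$ for an interval $[0,\Lambda]$. Iterating $m$ times gives
\[
\Big|\langle u_t,h\rangle-\sum_{k<m}\frac{(A(t)-A(s))^k}{k!}\langle u_s,L^kh\rangle\Big|\le\|\psi\|_\infty\|h\|\frac{(\Lambda(t-s))^m}{m!}.
\]
Let $m\to\infty$. Such $h$ are dense, so for almost every $A$
\[
\E^A[\psi(\Y)h(\Y(t))]=\E^A\big[\psi(\Y)\,(T_{A(t)-A(s)}h)(\Y(s))\big]\qquad\text{for all }t\ge s,\ h\in\Hil .
\]
The exceptional set does not depend on $h$, so we may allow $h$ to depend on $A$. Take $t_1<\cdots<t_m$ and bounded continuous cylinder functions $h_1,\ldots,h_m$. Applying the identity $m-1$ times gives, almost surely,
\[
\E^A\Big[\prod_{l\le m}h_l(\Y(t_l))\Big]=\mu\Big(h_1T_{A(t_2)-A(t_1)}\big(h_2\cdots T_{A(t_m)-A(t_{m-1})}h_m\big)\Big).
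\]
These are the conditional finite-dimensional distributions of $\Z(A(\cdot))$ when $\Z$ is independent of $A$. \qed

\subsection{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion-proof}

Theorem \ref{thm:main} shows that (a) implies (b).

The Markov process associated with $\Phi_n$ is $\Y^{(n)}(\sigma^2\Pi(t/\sigma^2))$, where $\Pi$ is an independent Poisson process of unit rate. Since $\sigma^2\Pi(t/\sigma^2)\to t$ locally uniformly in probability, this process has the same weak limits as $\Y^{(n)}$. In particular, if $\Y^{(n)}\Rightarrow\Y$ then
\begin{equation}\label{eq:weakop}
\langle h,e^{tL_n}h'\rangle\to\E[h(\Y(0))h'(\Y(t))].
\end{equation}
This holds first for bounded continuous $h,h'$, and then for all $h,h'\in\Hil$ by density.

Suppose that $\Y^{(n)}\Rightarrow\Z(c\,\cdot)$ for some constant $c\geq0$. Then $e^{tL_n}h\to T_{ct}h$ weakly, and $\|e^{tL_n}h\|^2=\langle h,e^{2tL_n}h\rangle\to\|T_{ct}h\|^2$. So the convergence is strong, and $\Phi_n\Mto c\Phi$ by Theorem \ref{thm:mosco}. Thus (b) implies (c), which clearly implies (d).

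Now suppose that (d) holds and $\cR\ne\emptyset$. By (M1) and Lemma \ref{lem:key}, the limiting form is finite on product test functions, so it is densely defined. Hence $e^{tL_n}$ converges strongly to a semigroup $S_t$. Let $A$ be any limit point of the clocks and put $m_t(\lambda)=\E e^{-\lambda A(t)}$. By Theorem \ref{thm:main} and \eqref{eq:weakop}, $S_t=m_t(-L)$. Since $0\le A(t)\le t$ and $\E A(t)=at$, we have $m_{t/k}(\lambda)^k\to e^{-\lambda at}$ as $k\to\infty$, boundedly for $\lambda\ge0$. The identity $S_t=S_{t/k}^k$ therefore gives $S_t=e^{atL}$. So $m_t(\lambda)=e^{-\lambda at}$ on the spectrum of $-L$. This spectrum contains some $\lambda>0$, because $\cR\neq\emptyset$ implies $\Phi\ne0$. Equality in Jensen's inequality forces $A(t)=at$ almost surely, which proves (a). \qed

\section{Convergence of the clock}\label{sec:clock}

If $n\eta(\sigma_n)\to\infty$ then $a_n\to0$, and Theorem \ref{thm:tame} is immediate. Passing to subsequences, we may therefore assume in Sections \ref{sec:product}--\ref{sec:tame-proof} that $f$ is tame and that $\eta=\eta(\sigma_n)=O(1/n)$. Dependence on $n$ is mostly suppressed.

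\subsection{A chain with independent components}\label{sec:product}

The components of the sampler interact because the minimum of two products does not factorize. Their geometric mean does factorize, which suggests the symmetric probability measure
\[
\gamma(\mathrm{d}x,\mathrm{d}x')=\frac{\sqrt{f(x)f(x')}}{1-\eta}\,p_\sigma(x'-x)\dd x\dd x' .
\]
Its marginal is $\varpi=(1-\eta)^{-1}q\,\pi$, where, on $\{f>0\}$,
\[
q(x)=\E[\sqrt\rho\mid X=x]=\frac{(p_\sigma*\sqrt f)(x)}{\sqrt{f(x)}}>0 .
\]
For a function $b(x,x')$, write $\overline b(x)=q(x)^{-1}\E[\sqrt\rho\,b(X,X')\mid X=x]$ for its conditional expectation under $\gamma$. Let $Qv(x)$ be the conditional expectation of $v(x')$. The kernel $Q$ is the square-root informed proposal of \citet{Zanella}, used here only as a device for the proof.

In Sections \ref{sec:product} and \ref{sec:using}, unmarked norms and inner products are those of $L^2(\varpi)$. The operator $Q$ is self-adjoint, and $0\le Q\le1$ because $p_\sigma$ is positive definite. Hence
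\begin{equation}\label{eq:smoothing}
\langle Q^kw,(1-Q)Q^kw\rangle\le\|w\|^2/(2k).
\end{equation}
Put $\ell(x,x')=\log(f(x')/f(x))$, which is antisymmetric and finite $\gamma$-almost everywhere. Define
\[
s(x)=\E\Big[\frac{(1-\sqrt\rho)^2}{1+\sqrt\rho}\Bigm|X=x\Big],\qquad S=1\wedge\frac sq .
\]
Since $\tanh(\ell/4)=(\sqrt\rho-1)/(\sqrt\rho+1)$ and $\pi(s)\le\E(1-\sqrt\rho)^2\le2\eta$, we have
\begin{equation}\label{eq:S}
\overline{\tanh^2(\ell/4)}\le S,\qquad\|S\|^2\le\varpi(S)\le\frac{2\eta}{1-\eta}=O(1/n).
\end{equation}

\subsection{Consequences of tameness}\label{sec:using}

The next lemma says that components are rarely trapped, and that $Q$ carries them away from places where $S$ is appreciable.

\begin{lem}\label{lem:escape}
We have
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}n\,\pi(q<\delta)=0
\qquad\text{and}\qquad
\lim_{k\to\infty}\limsup_{n\to\infty}n\|Q^kS\|^2=0 .
\]
\end{lem}

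\begin{proof}
Let $O_M=\{x:\dist(x,\Sigma)>M\sigma\}$ and $B_{\eps,M}=\{|\sqrt\rho-1|>\eps,\ X\in O_M\}$. By (T2), $\lim_M\limsup_nn\Prob[B_{\eps,M}]=0$ for each $\eps>0$.

\emph{Away from $\Sigma$.} If $q(x)<1/4$ then $\Prob[\sqrt\rho<1/2\mid X=x]\ge1/2$. Thus
\begin{equation}\label{eq:far1}
\pi(\{q<1/4\}\cap O_M)\le2\Prob[B_{1/2,M}].
\end{equation}
Fix $\eps\le1/4$ and put $\omega(x)=\E[(1+\sqrt\rho)\one_{\{|\sqrt\rho-1|>\eps\}}\mid X=x]$. Then $s\le\eps+\omega$ and $q\ge1-\eps-\omega$. Where $\omega\le\eps$ we have $S\le4\eps$, and elsewhere $s\le2\omega$. Hence $S^2q\le Ss\le4\eps s+2\omega$. Also
\[
\pi(\omega\one_{O_M})=\E[1+\sqrt\rho\,;B_{\eps,M}]\le2\Prob[B_{\eps,M}]+(2\eta\Prob[B_{\eps,M}])^{1/2}.
\]
Since $n\pi(s)$ is bounded and $\eps$ is arbitrary, it follows that
\begin{equation}\label{eq:far2}
\lim_{M\to\infty}\limsup_{n\to\infty}n\|S\one_{O_M}\|^2=0 .
\end{equation}

\emph{Near a point of $\Sigma$.} After translation and reflection, the point is $0$ and the lower bound in (T1) holds on its right. Fix $M$, and put $I=[-M\sigma,M\sigma]$ and $u=p_\sigma*\sqrt f$. For small $\sigma$,
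\begin{equation}\label{eq:u}
\begin{aligned}
u(x)&\le C(\sigma+|x|)^{\beta/2}&&\text{for }|x|\le\delta_0/2,\\
u(x)&\ge c(\sigma+x)^{\beta/2}&&\text{for }0\le x\le\delta_0/2,\\
u(x)&\ge c_M\sigma^{\beta/2}&&\text{for }x\in I .
\end{aligned}
\end{equation}
For the upper bound, use $\E|y+W|^{\beta/2}\le C(1+|y|)^{\beta/2}$. The part of the convolution from outside $(-\delta_0,\delta_0)$ is smaller than any power of $\sigma$, by the Cauchy-Schwarz inequality. For the two lower bounds, restrict the convolution to $[x+\sigma,x+2\sigma]$ and to $[\sigma,2\sigma]$ respectively.

On $I$ we thus have $q(x)\ge c_M(\sigma/|x|)^{\beta/2}$. If $\beta\ge0$, then $\{q<\delta\}\cap I$ is null once $\delta$ is small. If $\beta<0$, then it is contained in $\{|x|\le C_M\delta^{2/|\beta|}\sigma\}$, which has $\pi$-measure at most $C_M\delta^{2(1+\beta)/|\beta|}\sigma^{1+\beta}$. In this second case \eqref{eq:u} also gives $q\le1/2$ on $(0,c'\sigma)$ for some $c'>0$. So $2\eta\ge\pi((1-q)^2)\ge c\sigma^{1+\beta}$, and $n\sigma^{1+\beta}$ is bounded. In both cases $\lim_\delta\limsup_nn\pi(\{q<\delta\}\cap I)=0$. With \eqref{eq:far1}, and $M\to\infty$, this proves the first assertion.

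For the second, let $r\ge1$ and $V=[r\sigma,2r\sigma]$. The Lebesgue density of $\varpi$ is $u\sqrt f/(1-\eta)$. For small $\sigma$, \eqref{eq:u} gives $\varpi(I)\le C_M\sigma^{1+\beta}$ and $\varpi(V)\ge c(r\sigma)^{1+\beta}$, with $c$ independent of $r$. On $I\times V$ we have $u(x)u(x')/\varpi(V)\le C_{M,r}/\sigma$ and $p_\sigma(x'-x)\ge c_{M,r}/\sigma$. So on that set $\varpi\otimes\varpi/\varpi(V)\le C_{M,r}\gamma$. Integrating $v(x)^2\le2v(x')^2+2(\Delta v)^2$ over $I\times V$ against $\varpi\otimes\varpi/\varpi(V)$ yields
\[
\|v\one_I\|^2\le C_Mr^{-1-\beta}\|v\|^2+C_{M,r}\langle v,(1-Q)v\rangle .
\]
Take $v=Q^kw$ with $\|w\|=1$, and use \eqref{eq:smoothing} and duality:
\[
\|Q^k(S\one_I)\|^2\le\|S\|^2\big(C_Mr^{-1-\beta}+C_{M,r}/k\big).
\]
Multiply by $n$, and let $n$, $k$ and $r$ tend to infinity in this order. By \eqref{eq:S} we get $\lim_k\limsup_nn\|Q^k(S\one_I)\|^2=0$. Since $\Sigma$ is finite and $Q$ is a contraction, the triangle inequality and \eqref{eq:far2} finish the proof.
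\end{proof}

Call a sequence of functions $h_n:\Reals^n\to[-1,1]$ \emph{almost invariant} if $\sigma_n^2\Phi_n(h_n)\to0$. Write $\varpi_n=\varpi^{\otimes n}$ and $\psi^{\otimes n}(x)=\prod_{i\le n}\psi(x_i)$.

\begin{lem}\label{lem:decorrelate}
Let $h_n$ be almost invariant. Let $\psi=1+\overline b+e$ be a complex function on $\Reals$, depending on $n$. Suppose that $b$ is antisymmetric, that $|b|\le C|\tanh(\ell/4)|$ and that $|e|\le CS$, with $C$ independent of $n$. Then
\[
\int(h_n-\varpi_n(h_n))\,\psi^{\otimes n}\dd\varpi_n\to0 .
\]
\end{lem}

\begin{proof}
Let $\mathbf Q=Q^{\otimes n}$. The Cauchy-Schwarz argument of Lemma \ref{lem:eta}, with $(\Delta h_n)^2\le4$, gives
\[
\int(\Delta h_n)^2\dd\gamma^{\otimes n}\le(1-\eta)^{-n}\big(2\sigma^2\Phi_n(h_n)\big)^{1/2}\,8^{1/2}\to0 .
\]
Hence $\|h_n-\mathbf Q^kh_n\|_{L^2(\varpi_n)}\to0$ for each fixed $k$.

By antisymmetry $\varpi(\overline b)=0$, and by \eqref{eq:S} $\gamma(|b|^2)=O(1/n)$. So $\varpi(\psi)=1+O(1/n)$ and $\|\psi\|^2\le1+O(1/n)$. In particular $\psi^{\otimes n}$ is bounded in $L^2(\varpi_n)$. As $\mathbf Q$ is self-adjoint, we may replace $\psi^{\otimes n}$ in the integral by $(Q^k\psi)^{\otimes n}$, at the cost of $o(1)$. The variance of this function under $\varpi_n$ is
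\[
\|Q^k\psi\|^{2n}-|\varpi(\psi)|^{2n}\le C'n\Var_\varpi(Q^k\psi)\le C'n\big(\|Q^k\overline b\|+C\|Q^kS\|\big)^2,
\]
with $C'$ independent of $k$ and $n$. Antisymmetry also gives
\[
|\varpi(\overline b\,v)|^2=\tfrac14|\gamma(b\,\Delta v)|^2\le\tfrac12\gamma(|b|^2)\langle v,(1-Q)v\rangle .
\]
By \eqref{eq:smoothing} and duality, $n\|Q^k\overline b\|^2=O(1/k)$. With Lemma \ref{lem:escape}, the variance therefore tends to $0$ as $n\to\infty$ and then $k\to\infty$. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tame}}\label{sec:tame-proof}

We first show that, for every almost invariant sequence,
\begin{equation}\label{eq:two}
\mu(h_n\alpha_n)-a_n\varpi_n(h_n)\to0\qquad\text{and}\qquad\mu(h_n)-\varpi_n(h_n)\to0 .
\end{equation}
Let $\mathcal C$ be the centred Cauchy distribution with scale $1/2$, so that $e^{-|y|/2}=\int e^{\mathrm iuy}\,\mathcal C(\mathrm{d}u)$. The ratio of the minimum of $f(x_{1:n})$ and $f(x'_{1:n})$ to their geometric mean is $\exp(-|\sum_i\ell(x_i,x_i')|/2)$. So for bounded $h$,
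\begin{equation}\label{eq:fourier}
\mu(h\alpha_n)=(1-\eta)^n\int\varpi_n(h\,\psi_u^{\otimes n})\,\mathcal C(\mathrm{d}u),\qquad
\psi_u=\overline{\cos u\ell}+\mathrm i\,\overline{\sin u\ell}.
\end{equation}
For fixed $u$ we have $|\sin u\ell|\le C_u|\tanh(\ell/4)|$ and $1-\cos u\ell\le C_u\tanh^2(\ell/4)$. By \eqref{eq:S}, Lemma \ref{lem:decorrelate} applies to $\psi_u$. Take $h=h_n-\varpi_n(h_n)$ in \eqref{eq:fourier}. Since $|\psi_u|\le1$, dominated convergence gives the first limit in \eqref{eq:two}.

For the second, take $b=-2\tanh(\ell/4)$. The identity
\[
1-y=2y\,\frac{1-y}{1+y}+\frac{(1-y)^2}{1+y},
\]
with $y=\sqrt\rho$, gives $1/q=1+\overline b+s/q$. Fix $\delta\le1/4$ and write $\psi=q^{-1}\one_{\{q\ge\delta\}}=1+\overline b+e$. Where $q\ge\delta$ we have $e=s/q\le(1+q)/q\le1+1/\delta$, so $|e|\le(1+1/\delta)S$. Where $q<\delta$ we have $s/q\ge4-1-2=1$, so $S=1$ and $|e|\le3S$. Thus Lemma \ref{lem:decorrelate} applies. The measure $(1-\eta)^n\psi^{\otimes n}\varpi_n$ is the restriction of $\pi^{\otimes n}$ to the set where all $q(x_i)\ge\delta$. Hence
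\[
|\mu(h_n)-\varpi_n(h_n)|\le2n\,\pi(q<\delta)+o(1).
\]
Letting $\delta\downarrow0$ and using Lemma \ref{lem:escape} completes the proof of \eqref{eq:two}.

Now fix $t>0$, put $K=\lfloor t/\sigma^2\rfloor$, and take $h_n=K^{-2}\sum_{k,l<K}P_n^{|k-l|}(\alpha_n-a_n)$. Then $|h_n|\le1$, and telescoping gives $|(1-P_n)h_n|\le4/K$. So $h_n$ is almost invariant, and by \eqref{eq:two}
\[
\Var\Big(\frac1K\sum_{k<K}\alpha_n(\X^{(n)}(k))\Big)=\mu\big(h_n(\alpha_n-a_n)\big)\to0 .
\]
This proves that $A^{(n)}(t)-a_nt\to0$ in probability. Theorem \ref{thm:criterion} then gives Mosco and weak convergence.

Finally suppose that $\Sigma=\emptyset$. To prove \eqref{eq:acc-formula} we may assume that $n\eta\to\theta\in[0,\infty)$. The quantities $\eta$ and $(1-\eta)\gamma(1-\cos u\ell)$ are the integrals, against $p_\sigma(x'-x)\dd x\dd x'$, of
\[
\tfrac12(f(x)+f(x'))-\sqrt{f(x)f(x')}\qquad\text{and}\qquad\sqrt{f(x)f(x')}\,(1-\cos u\ell).
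\]
Consider the pairs with $|\ell|>\eps$, including those where exactly one of $f(x)$, $f(x')$ vanishes. By symmetry they contribute at most $2\Prob[|\log\rho|>\eps]$ to either integral, and this is $o(\eta)$ by (T2). On the remaining pairs, the ratio of the second integrand to the first is $(1-\cos u\ell)/(\cosh(\ell/2)-1)$, which tends to $4u^2$ as $\ell\to0$. Hence $\varpi(\psi_u)=1-(4u^2+o(1))\eta$. Taking $h=1$ in \eqref{eq:fourier},
\[
a_n\to\int e^{-\theta(1+4u^2)}\,\mathcal C(\mathrm{d}u)=2F(-\sqrt{2\theta}).
\]
For the last equality, note that both sides equal $1$ at $\theta=0$ and have derivative $-e^{-\theta}\theta^{-1/2}/\Gamma(1/2)$ for $\theta>0$. \qed

\subsection{Proof of Proposition \ref{prop:examples}}\label{sec:examples}

By Lemma \ref{lem:eta}, $\eta(\sigma)\ge c\sigma^2$ for $\sigma\le1$. So events of probability $o(\sigma^2)$ may be ignored in (T2).

(i) If $\sqrt f\in H^1$, then $\sigma^{-1}(\sqrt{f(x+\sigma w)}-\sqrt{f(x)})$ converges in $L^2(p_1(w)\dd w\dd x)$. Hence $\sigma^{-1}(\sqrt\rho-1)$ converges in $L^2(\Prob)$, and its square is uniformly integrable. Therefore
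\[
\Prob[|\sqrt\rho-1|>\eps]\le\eps^{-2}\E\big[(\sqrt\rho-1)^2;\,|\sqrt\rho-1|>\eps\big]=o(\sigma^2).
\]

(ii) For every $k$, Markov's inequality gives $\Prob[|\log\rho|>\eps]\le\Prob[\sigma|W|>1]+C_{k,\eps}\sigma^{\gamma k}$. Take $k>2/\gamma$.

(iii) Discard the dividing points across which $f$ extends as zero, or as a positive continuous function. Let $\Sigma$ consist of the others. At $z\in\Sigma$, (T1) holds with $\beta$ the least exponent occurring there. Moreover $\sigma^{-\beta}f(z+\sigma y)$ converges, for $y\ne0$, to a non-constant function of the form $c_\pm|y|^\beta$ on $\pm y>0$. Rescaling the integral which defines $\eta$, and applying Fatou's lemma, gives $\eta(\sigma)\ge c\sigma^{1+\beta}$ for small $\sigma$.

Choose a bounded interval $B$, and a smooth cut-off $\chi$ equal to $1$ within distance $1$ of $\Reals\setminus B$, such that $\chi\sqrt f\in H^1(\Reals)$. The argument of (i), applied to the increments of $\chi\sqrt f$, gives $\Prob[|\sqrt\rho-1|>\eps,\,X\notin B]=o(\sigma^2)$. By the power asymptotics, and uniform continuity on compact sets avoiding $\Sigma$, there is $\kappa>0$ such that $|\sqrt\rho-1|\le\eps$ almost surely on the event that $X\in B$ and $\sigma|W|\le\kappa(1\wedge\dist(X,\Sigma))$. So the probability in (T2) is at most $o(\sigma^2)$ plus, for each $z\in\Sigma$, a term
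\[
C\sigma^{1+\beta}\int_M^\infty y^\beta\,\Prob[|W|>\kappa y]\dd y .
\]
Dividing by $\eta(\sigma)$, and letting $\sigma\downarrow0$ and then $M\to\infty$, proves (T2). \qed

\subsection{A random clock: proof of Theorem \ref{thm:random}}\label{sec:random}

Let $f(x)=c_0(2+\sin x^2)/(1+x^2)$ and $\sigma=1/n$. The idea is that a random number of components, of order one, lie at distance of order $n$ from the origin. There $f$ oscillates on the scale of one step, so these components affect the acceptance probability. They cannot leave that region in $n^2$ steps.

The derivative of $\sqrt f$ is bounded, and $f(x)\le C/x^2$. Splitting at $|x|=2/|v|$ gives $\int(\sqrt{f(x+v)}-\sqrt{f(x)})^2\dd x\le C|v|$ for $|v|\le1$, and the same bound is trivial for $|v|>1$. So $n\eta(1/n)$ is bounded, and $\underline a=\liminf a_n>0$ by \eqref{eq:acc-bounds}.

Fix a non-zero, non-negative $\chi\in C_c^\infty((1,2))$ and put $\chi_n(x)=\chi(x/n)$. Let $\Theta$ be an independent angle, uniform over a period of the sine function. If $g(y,\theta)$ is continuous, and periodic in $\theta$ with that period, then $\int_1^2g(y,n^2y^2)\dd y\to\int_1^2\E g(y,\Theta)\dd y$. This follows from the Riemann-Lebesgue lemma and uniform approximation by trigonometric polynomials. Substitute $x=ny$ and note that $(ny+W/n)^2=n^2y^2+2yW+W^2/n^2$. With $q$ as in Section \ref{sec:product}, we obtain
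\begin{align*}
n\pi(\chi_n)&\to m_1=2c_0\int\chi(y)y^{-2}\dd y,\\
n\pi(\chi_nq)&\to m_2=c_0\int\chi(y)y^{-2}\,\E\sqrt{(2+\sin\Theta)(2+\sin(\Theta+2yW))}\dd y .
\end{align*}
The Cauchy-Schwarz inequality is strict here, so $m_2<m_1$. Choose $\lambda>0$ with $e^{\lambda m_2}<\underline a\,e^{\lambda m_1}$, and put
\[
U_n(x)=\prod_{i\le n}(1+\lambda\chi_n(x_i)).
\]
Then $U_n$ is bounded in $\Hil$, and $\mu(U_n)\to e^{\lambda m_1}$. Since $1\wedge y\le\sqrt y$, we have $\alpha_n(x)\le\prod_{i\le n}q(x_i)$. Also $\pi(q)\le1$, so
\[
\mu(U_n\alpha_n)\le(1+\lambda\pi(\chi_nq))^n\to e^{\lambda m_2}.
\]

The function $\log(1+\lambda\chi_n)$ is supported in $[n,2n]$ and has Lipschitz constant $O(1/n)$. By exchangeability, the Cauchy-Schwarz inequality and Lemma \ref{lem:moment}, uniformly in $k\le n^2$,
\[
\E\big|\log U_n(\X^{(n)}(k))-\log U_n(\X^{(n)}(0))\big|\le C\,\pi([n,2n])^{1/2}\to0 .
\]
Now $|u-v|\le(u+v)(1\wedge|\log u-\log v|)$ for $u,v>0$, and $U_n$ is bounded in $\Hil$. So $\E|U_n(\X^{(n)}(k))-U_n(\X^{(n)}(0))|\to0$, with the same uniformity. Since $A^{(n)}(1)=n^{-2}\sum_{k<n^2}\alpha_n(\X^{(n)}(k))$, it follows that
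\[
\Cov\big(U_n(\X^{(n)}(0)),A^{(n)}(1)\big)=\mu(U_n\alpha_n)-a_n\mu(U_n)+o(1).
\]
The upper limit of the right side is at most $e^{\lambda m_2}-\underline a\,e^{\lambda m_1}<0$. Hence $\liminf\Var A^{(n)}(1)>0$.

Here $\cR=\Reals$, and every subsequence has a further subsequence along which $a_n$ converges. So Theorem \ref{thm:criterion} excludes Mosco convergence along any subsequence. As shown in Section \ref{sec:criterion-proof}, this also excludes weak convergence to $\Z(c\,\cdot)$. \qed

\section{Discussion}\label{sec:discussion}

For product targets, regularity of the marginal density affects the admissible step size, through $\eta$, and the randomness of the clock. It is not needed for the limiting motion to be a Langevin diffusion. For the random walk sampler this also answers the question of \citet{VK} about anomalous scaling: the step size $n^{-1/2}$ is too large exactly when $\I=\infty$.

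Some tuning guidance survives when $\I=\infty$. Suppose that $f$ is tame with $\Sigma=\emptyset$. Let $z_*$ maximize $z^2F(-z)$ over $z>0$, so that $2F(-z_*)\approx0.234$. If $a_n\to2F(-z)$ with $0<z<z_*$, multiply the step sizes by $\lambda=z_*/z>1$. Lemma \ref{lem:eta} gives $\eta(\lambda\sigma)\le\lambda^2\eta(\sigma)$. By \eqref{eq:acc-formula}, the speed per iteration, $\sigma_n^2a_n$, is then multiplied asymptotically by at least $z_*^2F(-z_*)/(z^2F(-z))>1$. So for these targets an acceptance rate above the classical value is not optimal. We do not know whether the same holds for every density.

Tameness is a sufficient condition for a deterministic clock, and we do not claim that it is necessary. Theorem \ref{thm:criterion} gives an exact criterion, but in terms of the sampler; a criterion in terms of $f$ alone remains to be found. It would also be interesting to know which processes $A$ can occur. Finally, our arguments rely on stationarity and on the product structure of the target, and they do not address the transient phase or dependent targets.

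\appendix
\section{Existence of the limiting form and process}\label{app}

The r\^ole of the set $\cR$ goes back to the closability criterion of \citet{Hamza}; see \citet{AR}. The next lemma is a version of known results on the relaxation of weighted energies on the line \citep{Marcellini,CDM}. We include a proof of the statement that we need.

\begin{lem}\label{lem:density}
The form $\cE$ is a Dirichlet form with $\cE(1)=0$. For each $g$ in its domain there are $\varphi_k\in C_c^\infty(\Reals)$ with $\varphi_k\to g$ and $\varphi_k'\to Dg$ in $L^2(\pi)$.
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality, convergence in $L^2(\pi)$ implies convergence in $L^1_{\rm loc}(\cR)$. Hence $\cE$ is closed. Its domain contains $C_c^\infty(\Reals)$ and the constants, and it is Markovian by the chain rule.

For the approximation we may assume, by truncation, that $g$ is bounded. Let $(u,v)\in L^2(\pi)^2$ be orthogonal to $(\varphi,\varphi')$ for every $\varphi\in C_c^\infty(\Reals)$. It suffices to show that $(u,v)$ is orthogonal to $(g,Dg)$. The integrable function $w=vf$ has the integrable distributional derivative $uf$. So it has an absolutely continuous version, which vanishes at $\pm\infty$. If $w(x)\ne0$, then $1/f\le Cv^2f$ almost everywhere near $x$, and so $x\in\cR$. Thus $w=0$ off $\cR$, and consequently $w'=0$ almost everywhere off $\cR$. On each component of $\cR$, the function $gw$ is locally absolutely continuous, has integrable derivative, and tends to $0$ at both ends. Therefore
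\[
\int(gu+v\,Dg)\dd\pi=\int_\cR(gw)'\dd x=0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:product}
There is a stationary Markov process with continuous paths, marginal law $\pi$ and semigroup $e^{t\cL}$. Product test functions span a core for $L$, and $\Phi$ is the closure of \eqref{eq:Phi}.
\end{lem}

\begin{proof}
The conservative symmetric Markov semigroup $e^{t\cL}$ defines consistent finite-dimensional distributions for a stationary process $Z$. By Lemma \ref{lem:oned} and Theorem \ref{thm:mosco}, its two-time distributions are weak limits of those defined by $e^{t\cL_\sigma}$. Lemma \ref{lem:moment}, applied in dimension one with a Poisson number of steps, bounds the fourth moment of the corresponding increment by $C(t^2+\sigma^2t)$. (Neither lemma uses the present one.) Hence $\E|Z(t)-Z(0)|^4\le Ct^2$, and $Z$ has a continuous version.

The semigroup $T_t$ acts on a finite product $\prod_ig_i(x_i)$ by applying $e^{t\cL}$ to each factor. The space $\cD$ is dense in $L^2(\pi)$ and invariant under $e^{t\cL}$. So the span of the product test functions is dense in $\Hil$, invariant under $T_t$, and contained in the domain of $L$. A subspace with these three properties is a core \citep[Chapter 1, Proposition 3.3]{EK}.

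Now consider the span of finite products whose factors lie in the domain of $\cE$. Differentiating $\langle h,T_th\rangle$ at $t=0$ shows that $\Phi(h)=\frac12\sum_i\|D_ih\|^2$ on this span, where $D_i$ is $D$ acting on the $i$th component. The span contains a core for $L$, so it is a core for $\Phi$. By Lemma \ref{lem:density}, each factor can be approximated in the form norm by elements of $C_c^\infty(\Reals)$. Finally, every function in $C_c^\infty(\Reals^N)$ is a uniform limit, together with its gradient, of linear combinations of products of such elements. This identifies $\Phi$ with the closure of \eqref{eq:Phi}.
\end{proof}

\end{document}
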